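# When is the convergence exponential for variational problems set on long cylinders?

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $u_\ell$ minimize $\int F(\nabla u)-fu$ in $W_0^{1,q}(\ell\omega_1\times\omega_2)$, where $\omega_2\subset\mathbb R^m$, $F$ is of $q$-Laplace type and $f$ is a positive Lipschitz function on $\overline{\omega_2}$. As $\ell\to\infty$, $u_\ell$ approaches the minimizer of the problem on the cross section. We prove that the rate is always exponential if $q>\frac32$ and never exponential if $q\le\frac{m+2}{m+1}$. Both thresholds are sharp. For the $q$-Laplacian we find the exact exponential rate. For the torsion problem with a ball as cross section we find the rate for every $q$. Below the threshold, the rescaled error converges to the boundary blow-up solution of an $r$-Laplace equation on $\omega_1$, with $r=q+m(q-1)$.

## 1. Introduction

Let $p,m\ge1$, $n=p+m$ and $\Omega_\ell=\ell\omega_1\times\omega_2$ for $\ell\ge1$. The set $\omega_1\subset\mathbb R^p$ is bounded, open and convex and contains the origin. The set $\omega_2\subset\mathbb R^m$ is a bounded connected open set of class $C^2$. We write $(x,y)$ for a point of $\Omega_\ell$ and $\xi=(\xi^1,\xi^2)\in\mathbb R^p\times\mathbb R^m$ for a vector. Functions of $y$ are also regarded as functions on $\Omega_\ell$. We fix $1<q<\infty$ and write $t'=t/(t-1)$.

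*Definition (Integrand of $q$-Laplace type).* A function $F\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$ is of $q$-Laplace type if $F(0)=0$, $\nabla F(0)=0$ and, for some $\lambda,\Lambda>0$,
$$\lambda|\xi|^{q-2}I\le D^2F(\xi)\le\Lambda|\xi|^{q-2}I\qquad\forall\xi\ne0.\tag{1.1}$$
We call $F(\xi)=|\xi|^q/q$ the *model case*.

Given such an $F$ and $f\in L^\infty(\omega_2)$, let $u_\ell$ and $u_\infty$ be the unique solutions of
$$\min_{u\in W_0^{1,q}(\Omega_\ell)}\int_{\Omega_\ell}F(\nabla u)-fu,\qquad\qquad\min_{u\in W_0^{1,q}(\omega_2)}\int_{\omega_2}F(0,\nabla_yu)-fu.\tag{1.2}$$
We assume throughout that, for some $c>0$,
$$u_\infty(y)\ge c\operatorname{dist}(y,\partial\omega_2).\tag{1.3}$$
By the strong maximum principle and Hopf's lemma, this holds whenever $f\ge0$ and $f\not\equiv0$.

How fast does $u_\ell$ approach $u_\infty$ away from the ends of the cylinder? This is a form of Saint-Venant's principle, and it is the basic question of the theory developed in [2]. The following three results need neither (1.3) nor the regularity we ask of $f$ and $\omega_2$.

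**Theorem 1.1** [Chipot–Yeressian, 6]. *If $F$ is a positive definite quadratic form, then $\int_{\Omega_{\ell/2}}|\nabla(u_\ell-u_\infty)|^2\le Ce^{-c\ell}$.*

**Theorem 1.2** [Chipot–Xie, 4; see also 5]. *In the model case with $q>2$ and $p=1$, one has $\int_{\Omega_{\ell/2}}|\nabla(u_\ell-u_\infty)|^q\le C\ell^{-c}$ for some $c>0$.*

**Theorem 1.3** [Chipot–Mojsic–Roy, 3]. *Let $q\ge2$ and $p=1$. Let $F$ be comparable to $|\xi|^q$ and uniformly convex of power $q$-type, but not necessarily smooth. Then $\int_{\Omega_{\ell/2}}|\nabla(u_\ell-u_\infty)|^q\le C\ell^{-1/(q-1)}$.*

Exponential rates are also known for uniformly elliptic integrands with $q=2$ [3]. They are known as well when the axial part of the energy behaves like $|\xi^1|^q$ independently of $\xi^2$, as for the pseudo $q$-Laplacian [11, 9]. For the $q$-Laplacian itself with $q\ne2$ and $f\not\equiv0$, we know only of polynomial upper bounds, and of no lower bounds.

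To state our results, set
$$a=|\nabla u_\infty|,\qquad \rho=a^{q-2},\qquad Z=\{a=0\}.$$
Since $u_\infty\in C^1(\overline{\omega_2})$, condition (1.3) makes $Z$ a compact subset of $\omega_2$. Let $\nu=\nabla u_\infty/a$, with $\nu=0$ on $Z$. Let $\mu\ge0$ be the largest constant such that
$$\mu\int_{\omega_2}\rho\phi^2\le Q(\phi):=\int_{\omega_2}\rho\big(|\nabla\phi|^2+(q-2)(\nu\cdot\nabla\phi)^2\big)\qquad\forall\phi\in W_0^{1,q}(\omega_2).\tag{1.4}$$
Here $\rho=+\infty$ on $Z$ if $q<2$, and $0\cdot\infty=0$. Taking $\phi=1$ near $Z$ shows that $\mu=0$ if $\rho\notin L^1(\omega_2)$.

The letter $U$ always denotes a nonempty open set with $U\Subset\omega_1$. We measure the error by its natural energy
$$\mathcal E_\ell(U)=\ell^{-p}\int_{\ell U\times\omega_2}(|\nabla u_\ell|+|\nabla u_\infty|)^{q-2}|\nabla(u_\ell-u_\infty)|^2 .$$
The gradients are uniformly bounded (Lemma 2.1). Hence $\mathcal E_\ell(\omega_1/2)$ decays exponentially if and only if $\int_{\Omega_{\ell/2}}|\nabla(u_\ell-u_\infty)|^q$ does.

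**Theorem 1.4.** *Let $q>\frac32$, and let $f$ be Lipschitz with $\inf f>0$. Then $\mu>0$, and there are $C,c>0$ such that*
$$\int_{\Omega_{\ell/2}}|\nabla(u_\ell-u_\infty)|^q\le Ce^{-c\ell}.$$
*In the model case one has, for every $U$,*
$$\lim_{\ell\to\infty}\frac1\ell\log\mathcal E_\ell(U)=-2\sqrt\mu\,\operatorname{dist}(U,\partial\omega_1).\tag{1.5}$$

For small $q$ the exponential rate is lost, whatever the data. Put
$$r=q+m(q-1),\qquad N=\frac{r-2}{q-1}=m+\frac{q-2}{q-1}.$$
Note that $r\le2$ exactly when $q\le\frac{m+2}{m+1}$.

**Theorem 1.5.** *Let $q\le\frac{m+2}{m+1}$. For all $F$, $\omega_1$, $\omega_2$, $f$ as in (1.1)–(1.3) and every $U$, there are $C,c>0$ such that, for large $\ell$,*
$$\mathcal E_\ell(U)\ge c\,\ell^{-\frac{2r}{2-r}}\quad\text{if }r<2,\qquad\qquad\mathcal E_\ell(U)\ge e^{-C\ell^{2/3}}\quad\text{if }r=2.$$

The next theorem shows that this threshold and both lower bounds are optimal. It also identifies the error to leading order.

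**Theorem 1.6.** *In the model case, let $\omega_2$ be the unit ball of $\mathbb R^m$ and let $f\equiv m$.*

(i) *If $r>2$, then (1.5) holds with $\mu=(q-1)j^2$, where $j$ is the first positive zero of the Bessel function $\mathrm J_{N/2-1}$.*

(ii) *If $r=2$, then $e^{-C\ell^{2/3}}\le\mathcal E_\ell(U)\le e^{-c\ell^{2/3}}$ for large $\ell$.*

(iii) *If $r<2$, then $c\le\ell^{\frac{2r}{2-r}}\mathcal E_\ell(U)\le C$ for large $\ell$, and*
$$\ell^{\frac r{2-r}}(u_\infty-u_\ell)(\ell Y,y)\longrightarrow V(Y)\,(1-|y|^{2-N})\qquad\text{in }L^2(U;H_0^1(\omega_2)).$$
*Here $V\in C^1(\omega_1)$ is the unique nonnegative solution of*
$$\operatorname{div}(|\nabla V|^{r-2}\nabla V)=\kappa V\ \text{ in }\omega_1,\qquad V\to+\infty\ \text{ at }\partial\omega_1,\tag{1.6}$$
*where, with $\mathrm B$ denoting Euler's Beta function,*
$$\kappa=\frac{2m(2q-r)}{(2-q)\,\mathrm B(1-\frac r2,1+\frac m2)}.$$

When $m=1$ the two thresholds coincide. Thus, in a long rectangle with a positive Lipschitz load, the convergence is exponential if and only if $q>\frac32$. When $m\ge2$ the answer between the thresholds depends on the cross section. For the torsion problem the rate is exponential for a ball and not for a spherical shell (Theorem 5.1). So $\frac32$ is sharp in every dimension.

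The mechanism can be described informally. The axial stiffness of the linearized problem is $\rho$. When $\int\rho=\infty$, the set $\mathbb R^p\times Z$ acts as a rigid core that carries the influence of the ends far into the cylinder. An axial slope $s$ then costs about $\int(a+s)^{q-2}s^2\,dy$, which for the ball is of order $s^r$.

The weight $\rho$ is familiar from the work of Takáč [15] and of Damascelli and Sciunzi [7], and Lemmas 3.1 and 3.2 adapt their arguments. Its integrability for $q>\frac32$, and the failure of this on a shell, are also central in Le's work [10] on the strong comparison principle. Our upper bounds use Agmon's exponential weights [1]. Our lower bounds start from Moser's logarithmic test function [13], applied on the whole cylinder.

Section 2 contains the two inequalities on which all the proofs rest. Theorems 1.4 and 1.5 are proved in Sections 3 and 4. Section 5 contains the proof of Theorem 1.6, the slowest possible rate for $q\le\frac32$, and a criterion for general loads.

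## 2. Two basic inequalities

Constants $C,c>0$ do not depend on $\ell$, and $\asymp$ denotes comparability up to such constants. We write $\langle g\rangle_S$ for the mean of $g$ over $S$, and we set
$$w=u_\infty-u_\ell,\qquad d(Y)=\operatorname{dist}(Y,\partial\omega_1).$$

Besides the weak comparison principle, we use two classical facts about bounded weak solutions of $-\operatorname{div}\nabla F(\nabla u)=g\in L^\infty$.

* **Regularity** [17, 12]. Solutions are $C^{1,\beta}$ in the interior, and up to any $C^2$ part of the boundary on which they vanish. The local bounds depend only on the geometry, the constants in (1.1), $\|u\|_\infty$ and $\|g\|_\infty$. They are uniform in $\varepsilon\in[0,1]$ if $|\xi|$ is replaced by $\varepsilon+|\xi|$ in (1.1).
* **Harnack's inequality** [14]. If $u\ge0$ in $B_4$, then $\sup_{B_2}u\le C\big(\inf_{B_2}u+\|g\|_\infty^{1/(q-1)}\big)$.

**Lemma 2.1.** *One has $w\ge0$ and $|\nabla u_\ell|\le C$ in $\Omega_\ell$. Moreover $\|w\|_{C^1(\ell U\times\omega_2)}\to0$ for every $U$.*

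*Proof.* The function $u_\infty\ge0$ solves the same equation as $u_\ell$, so $w\ge0$. Let $v^\pm$ solve the cross section problem with loads $\pm\|f\|_\infty$. By comparison, $v^-\le u_\ell\le v^+$.

Let $t(x)$ be the distance to a supporting hyperplane of $\ell\omega_1$. For large $M$, the functions $\pm M(4t-t^2)$ are barriers for $u_\ell$ in $\Omega_\ell\cap\{t<1\}$. Since $v^\pm$ are Lipschitz, we get $|u_\ell|\le C\operatorname{dist}(\cdot,\partial\Omega_\ell)$. The rescaled interior estimate then gives $|\nabla u_\ell|\le C$.

For the convergence we use translations, as in [3, Section 4]. Let $v_R^\pm$ solve the equation with load $f$ in $B_R\times\omega_2$, with boundary values $v^\pm$. These functions lie between $v^-$ and $v^+$. Any solution $u$ in $B_R(x_0)\times\omega_2$ that lies between $v^-$ and $v^+$ satisfies
$$v_R^-\le u(x_0+\cdot,\cdot)\le v_R^+.$$
Apply this to $u=v_{R'}^\pm$ with $R'\ge R+|x_0|$. It shows that $v_R^\pm$ are monotone in $R$ and that their limits do not depend on $x$. By regularity the limits solve the cross section problem, so both equal $u_\infty$, and the convergence is locally uniform in $\mathbb R^p\times\overline{\omega_2}$. Taking $u=u_\ell$ now gives $w\to0$ uniformly on $\ell U\times\omega_2$. The $C^{1,\beta}$ bound upgrades this to convergence in $C^1$. ∎

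Define
$$\tau=\nabla F(\nabla u_\infty)-\nabla F(\nabla u_\ell)=A\nabla w,\qquad A=\int_0^1D^2F(\nabla u_\infty-t\nabla w)\,dt .$$
Where $a=|\nabla w|=0$, we put $A=I$ if $q\le2$ and $A=0$ if $q>2$. Elsewhere $A\asymp(a+|\nabla w|)^{q-2}I$. The matrix $A$ is symmetric, the field $\tau$ is bounded and divergence free, and
$$c\min(\rho,1)I\le A\le C\max(\rho,1)I,\qquad|\tau|^2\le|A|\,\tau\cdot\nabla w.\tag{2.1}$$
Also $\tau\cdot\nabla w\asymp\Phi_a(|\nabla w|)$, where $\Phi_a(t)=(a+t)^{q-2}t^2$.

The energy and the energy flux of the section at $x\in\ell\omega_1$ are
$$D(x)=\int_{\omega_2}\tau\cdot\nabla w\,dy,\qquad J(x)=\int_{\omega_2}w\,\tau^1\,dy .$$
Then $\mathcal E_\ell(U)\asymp\int_UD(\ell Y)\,dY$. By Lemma 2.1, $D$ is bounded and tends to $0$ uniformly on $\ell U$. Testing $\operatorname{div}\tau=0$ with $\eta(x)w$ gives
$$\int\eta D=-\int J\cdot\nabla\eta\tag{2.2}$$
for every Lipschitz $\eta$ with compact support in $\ell\omega_1$.

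**Lemma 2.2** [From flux to decay]. *In each statement below, assume that the hypothesis holds on $\ell U$ for every $U$ and all large $\ell$.*

(a) *If $2\gamma|J|\le D$ with $\gamma>0$, then $\limsup\ell^{-1}\log\mathcal E_\ell(U)\le-2\gamma\inf_Ud$.*

(b) *If $|J|\le CD|\log D|^{1/2}$, then $\mathcal E_\ell(U)\le Ce^{-c\ell^{2/3}}$.*

(c) *If $|J|\le CD^{\frac12+\frac1{t'}}$ with $1<t<2$, then $\mathcal E_\ell(U)\le C\ell^{-\frac{2t}{2-t}}$.*

*Proof.* Let $0<\varepsilon<\inf_Ud$ and $g(x)=(d(x/\ell)-\varepsilon)_+$. Suppose that $2\gamma|J|\le D+b$ on $\{g>0\}$, where $b\ge0$. Use $\eta=e^{2\theta\gamma\ell g}-1$ in (2.2), with $0<\theta<1$. Since $|\nabla\eta|\le2\theta\gamma(\eta+1)$,
$$(1-\theta)\int\eta D\le C\ell^p+b\int_{\ell\omega_1}(\eta+1).$$
For (a), take $b=0$. After letting $\ell\to\infty$, let $\theta\to1$ and $\varepsilon\to0$.

For (b), take $\theta=\frac12$, $b=e^{-\ell^{2/3}}$ and $\gamma=c\ell^{-1/3}$. Considering the cases $D\ge b$ and $D<b$ shows that $2\gamma|J|\le D+b$ if $c$ is small. For small $c$ we also have $b(\eta+1)\le1$, and (b) follows.

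For (c), put $\theta=\frac12+\frac1{t'}$, so that $\frac1{1-\theta}=\frac{2t}{2-t}$, and take $\eta=g^{1/(1-\theta)}$. Then $|\nabla\eta|\le C\eta^\theta/\ell$. By (2.2) and Hölder's inequality, $\langle\eta D\rangle_{\ell\omega_1}\le C\ell^{-1}\langle\eta D\rangle_{\ell\omega_1}^\theta$, which gives (c). ∎

**Lemma 2.3** [Logarithmic inequality]. *Let $\phi\in H^1(\omega_2)\cap L^\infty$ have compact support and satisfy $Q(\phi)<\infty$. Let $b>0$ and $h=\log(w+b)$. Then*
$$\int_{\Omega_\ell}A(\phi\nabla h-\nabla\phi)\cdot(\phi\nabla h-\nabla\phi)\le\int_{\Omega_\ell}A\nabla\phi\cdot\nabla\phi+C_\phi\ell^{p-1},$$
*where $C_\phi$ does not depend on $b$.*

*Proof.* Let $\eta_t=\min\{1,\operatorname{dist}(x,\partial(\ell\omega_1))/t\}$. By convexity of $\omega_1$, $\int|\nabla\eta_t|\le C\ell^{p-1}$. Since $\tau$ is bounded, we may test $\operatorname{div}\tau=0$ with $\eta_t\phi^2/(w+b)$. This gives
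$$\int\eta_t\big(\phi^2A\nabla h\cdot\nabla h-2\phi A\nabla h\cdot\nabla\phi\big)=\int\frac{\phi^2\,\tau\cdot\nabla\eta_t}{w+b}.$$
For small $t$ we have $w\ge u_\infty-Ct\ge c_\phi>0$ on the support of $\phi\nabla\eta_t$. So the right side is at most $C_\phi\ell^{p-1}$. Let $t\to0$ and complete the square. ∎

## 3. Proof of Theorem 1.4

In Lemmas 3.1 and 3.2 and in Proposition 3.1, $f$ is Lipschitz and $\inf f>0$. The first lemma is a form of the estimate of Damascelli and Sciunzi [7].

**Lemma 3.1.** *For $0<k<q-1$ and $\phi\in H_0^1(\omega_2)$, one has $\int a^{-k}\phi^2\le C_k\int|\nabla\phi|^2$. In particular $a^{-k}\in L^1(\omega_2)$ and $|Z|=0$.*

*Proof.* Since $Z$ is compact, it suffices to treat smooth $\phi$ supported in a fixed compact subset of $\omega_2$. Since $a$ is bounded, we may assume that $\theta:=k+2-q\in(0,1)$.

Let $G_\varepsilon$ be the mollification of $F(0,\cdot)$ at scale $\varepsilon$, so that $D^2G_\varepsilon(\xi)\asymp(\varepsilon+|\xi|)^{q-2}I$. Let $f_\varepsilon\to f$ be smooth, uniformly Lipschitz and uniformly positive. The minimizer $v$ of $\int G_\varepsilon(\nabla v)-f_\varepsilon v$ in $W_0^{1,q}(\omega_2)$ is smooth in $\omega_2$, and it tends to $u_\infty$ in $C^1_{\rm loc}$ as $\varepsilon\to0$.

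Put $b=\varepsilon+|\nabla v|$ and $g(t)=t(\varepsilon^2+t^2)^{-\theta/2}$. At $t=\partial_iv$ we have $g'\ge(1-\theta)b^{-\theta}$ and $g^2/g'\le Cb^{2-\theta}$. Test the equation
$$-\operatorname{div}\big(D^2G_\varepsilon(\nabla v)\nabla\partial_iv\big)=\partial_if_\varepsilon$$
with $\phi^2g(\partial_iv)$, use Young's inequality, and sum over $i$. We obtain
$$\int b^{q-2-\theta}|D^2v|^2\phi^2\le C\int\big(b^{q-\theta}|\nabla\phi|^2+b^{1-\theta}\phi^2\big)\le C\int|\nabla\phi|^2 .$$
The equation for $v$ gives $c\le f_\varepsilon\le Cb^{q-2}|D^2v|$. So the left side is at least $c\int b^{-k}\phi^2$. Fatou's lemma concludes the proof. ∎

We say that *the flux does not concentrate* if for every $\varepsilon>0$ there is $\sigma>0$ such that, for all $\ell$ and $x$,
$$D(x)\le\sigma\quad\Longrightarrow\quad\int_{\{a<\sigma\}}w|\tau|\,dy\le\varepsilon D(x).\tag{3.1}$$

**Lemma 3.2.** *The functions $\phi\in C^1(\overline{\omega_2})$ that vanish on $\partial\omega_2$ and satisfy $\int\min(\rho,1)|\nabla\phi|^2\le1$ form a precompact set in $L^2(\omega_2)$. In particular*
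$$\int_{\omega_2}w^2dy\le CD.\tag{3.2}$$
*If $q>\frac32$, then $\mu>0$ and the flux does not concentrate.*

*Proof.* Let $q<2$. The compactness is Rellich's theorem. If $q>\frac32$, choose $k\in(2-q,q-1)$. Lemma 3.1 gives $\mu>0$ and $\int_{\{a<\sigma\}}\rho w^2\le C\sigma^{k+q-2}D$. Then (3.1) follows from (2.1) and the Cauchy–Schwarz inequality.

Let $q\ge2$. Testing the equation of $u_\infty$ with $\phi^2$ gives $\int\phi^2\le C\int a^{q-1}|\phi||\nabla\phi|$. Hence
$$\int\phi^2\le C\int a^q\rho|\nabla\phi|^2,\tag{3.3}$$
and $\mu>0$. A sequence $\phi_k$ in our set is therefore bounded in $L^2$, and it is bounded in $H^1$ away from $Z$. So a subsequence converges in $L^2$ outside every neighbourhood of $Z$. Apply (3.3) to $\chi(\phi_j-\phi_k)$, where the cut-off $\chi$ equals $1$ near $Z$ and is supported in $\{a<\sigma\}$. We get $\limsup_{j,k}\|\phi_j-\phi_k\|_2^2\le C\sigma^q$ for every $\sigma>0$. This proves compactness.

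As $|Z|=0$, compactness gives $\int_{\{a<\sigma\}}w^2\le o(1)D$ as $\sigma\to0$, uniformly in $\ell$ and $x$. Now (3.1) follows from (2.1). ∎

**Proposition 3.1** [Sharp flux estimate]. *Assume that $\mu>0$ and that the flux does not concentrate. Then $|J|\le CD$ wherever $D$ is small enough. In the model case, if $0<\gamma<\sqrt\mu$, then $2\gamma|J|\le D$ on $\ell U$ for large $\ell$.*

*Proof.* The first claim follows from (3.1), (3.2) and (2.1), because $A$ is bounded on $\{a\ge\sigma\}$.

Suppose that the second claim fails at points $x_k\in\ell_kU$ with $\ell_k\to\infty$. Denote by an index $k$ the quantities on the section at $x_k$. Then $0<D_k<2\gamma|J_k|$. Put
$$\phi_k=D_k^{-1/2}w(x_k,\cdot),\qquad g_k=D_k^{-1/2}A_k^{1/2}\nabla w(x_k,\cdot),$$
so that $\|g_k\|_2=1$. Along a subsequence, $\phi_k\to\phi$ in $L^2(\omega_2)$ and $g_k\rightharpoonup g=(g^1,g^2)$ with $\|g\|_2\le1$. By Lemma 2.1, uniformly on each set $\{a\ge\sigma\}$,
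$$A_k\to\begin{pmatrix}\rho I&0\\0&M\end{pmatrix},\qquad M=\rho\big(I+(q-2)\nu\otimes\nu\big).\tag{3.4}$$
The matrices $\min(\rho,1)^{1/2}A_k^{-1/2}$ are bounded and converge a.e. Hence
$$\min(\rho,1)^{1/2}\nabla\phi_k\rightharpoonup\min(\rho,1)^{1/2}M^{-1/2}g^2\qquad\text{in }L^2.$$

We claim that $\mu\int\rho\phi^2\le\|g^2\|_2^2$. If $q\le2$, then $\phi\in H_0^1$ and $M^{1/2}\nabla\phi=g^2$, so this is (1.4). If $q>2$, then $M^{1/2}\nabla\phi_k\rightharpoonup g^2$. By Mazur's lemma, suitable convex combinations converge strongly, and we apply (1.4) to the same combinations of the $\phi_k$.

Given $\varepsilon>0$, take $\sigma$ from (3.1). Since $J_k/D_k=\int\phi_k(A_k^{1/2}g_k)^1$,
$$\frac1{2\gamma}\le\limsup\frac{|J_k|}{D_k}\le\varepsilon+\Big|\int_{\{a\ge\sigma\}}\rho^{1/2}\phi\,g^1\Big|\le\varepsilon+\frac{\|g^1\|_2\|g^2\|_2}{\sqrt\mu}\le\varepsilon+\frac1{2\sqrt\mu}.$$
This is false for small $\varepsilon$. ∎

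**Proposition 3.2** [Exact rate]. *Formula (1.5) holds in each of the following cases.*

(a) *$F$ is the model integrand, $f$ is Lipschitz with $\inf f>0$, $\mu>0$, and the flux does not concentrate.*

(b) *$F$ and $f$ are arbitrary, $\mu=0$, and $\rho\in L^1(\omega_2)$.*

*Proof.* The inequality
$$\limsup\ell^{-1}\log\mathcal E_\ell(U)\le-2\sqrt\mu\inf_Ud\tag{3.5}$$
follows in case (a) from Proposition 3.1 and Lemma 2.2(a). It is trivial in case (b). We prove the matching lower bound.

In both cases, either $|Z|=0$, or $q>2$ and $\rho=0$ on $Z$. Also $\rho\asymp1$ near $\partial\omega_2$. Fix $\varepsilon>0$. By truncating and cutting off an almost optimal function in (1.4), we find $\phi$ as in Lemma 2.3 and a compact set $K\subset\omega_2\setminus Z$ such that
$$\int_K\rho\phi^2=1,\qquad Q(\phi)\le\mu+\varepsilon.$$
With $b=e^{-\ell^2}$ and $h=\log(w+b)$, define
$$H_\ell(Y)=\frac1\ell\int_K\rho\phi^2\big(\log(u_\infty+b)-h(\ell Y,y)\big)\,dy.$$
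Then $H_\ell\in H_0^1(\omega_1)$ and $|\nabla H_\ell(Y)|^2\le\int_K\rho\,|\phi\nabla_xh|^2(\ell Y,y)\,dy$.

We apply Lemma 2.3, noting that $\phi\nabla_xh$ is the first component of $\phi\nabla h-\nabla\phi$. On $\ell\omega_1\times K$ we have $A\ge c_KI$. On each $\ell U\times K$ we have $A\to D^2F(\nabla u_\infty)$ uniformly. By (2.1) and dominated convergence,
$$\ell^{-p}\int_{\Omega_\ell}A\nabla\phi\cdot\nabla\phi\to|\omega_1|\int_{\omega_2\setminus Z}D^2F(\nabla u_\infty)\nabla\phi\cdot\nabla\phi.$$
It follows that $H_\ell$ is bounded in $H_0^1(\omega_1)$, and that every weak limit point $H$ satisfies $\int|\nabla H|^2\le C_0|\omega_1|Q(\phi)$. Here $C_0$ depends only on $q,\lambda,\Lambda$, and $C_0=1$ in the model case by (3.4). So in both cases
$$\int_{\omega_1}|\nabla H|^2\le\mu|\omega_1|+C_0|\omega_1|\varepsilon.\tag{3.6}$$

Next, $\int w^2dy\le CD^\vartheta$. Here $\vartheta=1$ in case (a) by (3.2), and $\vartheta=\min(1,2/q)$ in case (b) by Poincaré's inequality. For each ball $B\Subset\omega_1$, Jensen's inequality gives
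$$\langle H_\ell\rangle_B\ge-\frac1{2\ell}\log\big(\mathcal E_\ell(B)^\vartheta+b^2\big)-O(\ell^{-1}).\tag{3.7}$$
Together with (3.5), this shows that $G:=H-\sqrt\mu\,d\ge0$ a.e.

Because $\omega_1$ is convex, $d$ is concave, and so $\int\nabla d\cdot\nabla G\ge0$. Since $|\nabla d|=1$ a.e., (3.6) yields $\int|\nabla G|^2\le C_0|\omega_1|\varepsilon$. Therefore
$$\limsup\,\langle H_\ell\rangle_B\le\sqrt\mu\,\langle d\rangle_B+C_B\sqrt\varepsilon,$$
with $C_B$ independent of $\varepsilon$. Insert this in (3.7), where $b^2$ is negligible, and let $\varepsilon\to0$. We find
$$\liminf\ell^{-1}\log\mathcal E_\ell(B)\ge-2\sqrt\mu\,\langle d\rangle_B.$$
Finally choose $B\subset U$ with $\langle d\rangle_B$ arbitrarily close to $\inf_Ud$. ∎

**Proof of Theorem 1.4.** By Lemma 3.2, $\mu>0$ and the flux does not concentrate. Proposition 3.1 and Lemma 2.2(a) give exponential decay. Proposition 3.2(a) gives (1.5). ∎

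## 4. Proof of Theorem 1.5

In this section $q<2$. The function $\Phi_a$ is then increasing and convex, and $\Phi_a(t)/t^2$ is decreasing. Moreover
$$|\nabla w|^2+|\tau|^{q'}+\rho^{-1}|\tau|^2\le C\,\tau\cdot\nabla w.\tag{4.1}$$
Fix an open set $O$ with $Z\subset O\Subset\omega_2$. Lemma 2.3, with $\phi$ smooth and equal to $1$ on $O$, gives
$$\int_{\ell\omega_1\times O}\frac{\Phi_a(|\nabla w|)}{(w+b)^2}\le C\ell^p\qquad\forall b>0.\tag{4.2}$$

**Lemma 4.1** [Estimates near a maximum point]. *Let $y_0$ be a maximum point of $u_\infty$. Put $R_0=\operatorname{dist}(y_0,\partial\omega_2)$ and $B_R=B_R(y_0)$. Then $a(y)\le C|y-y_0|^{1/(q-1)}$. On every section, for $R\le R_0$,*
$$\langle|\nabla w|^q\rangle_{B_R}^{1/q}\le C\big(R^{-N/2}D^{1/2}+R^{-m/q}D^{1/q}\big).\tag{4.3}$$
*If $r\le2$ and $0<\delta\le R\le R_0$, then, with $\Theta_\delta=D^{1/2}+\delta^{-m/q}D^{1/q}$,*
$$|\langle w\rangle_{B_R}-\langle w\rangle_{B_\delta}|\le CR\,\Theta_\delta,\qquad\langle w\rangle_{B_\delta}\le C\Theta_\delta.\tag{4.4}$$

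*Proof.* The bound on $a$ comes from a standard scaling argument (compare [16]). For $4R\le R_0$, the function $v(z)=R^{-q'}(u_\infty(y_0)-u_\infty(y_0+Rz))$ is nonnegative and vanishes at $0$. It solves an equation with the same constants in (1.1) and with right side bounded by $\|f\|_\infty$. Harnack's inequality and the gradient estimate give $|\nabla v|\le C$ for $|z|\le1$, which is the stated bound.

So $a\le b:=CR^{1/(q-1)}$ on $B_R$. Where $|\nabla w|\ge b$, we have $|\nabla w|^q\le C\Phi_a(|\nabla w|)$. Elsewhere $|\nabla w|^2\le Cb^{2-q}\Phi_a(|\nabla w|)$, and $b^{2-q}=CR^{m-N}$. This proves (4.3).

If $r\le2$, then $N\le0$, and the right side of (4.3) is at most $C\Theta_\delta$ for $R\ge\delta$. Summing Poincaré's inequality over dyadic radii gives the first part of (4.4). The second part follows because $\langle w\rangle_{B_{R_0}}\le CD^{1/2}$. ∎

**Lemma 4.2.** *Let $0<b_1<b_2\le\inf_Ou_\infty$ and $L=\log(b_2/b_1)$. Let $S\subset O$ be measurable, and suppose that*
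$$|\{Y\in\omega_1:w(\ell Y,y)\le b_1\}|\ge|U|/4\qquad\forall y\in S.$$
*Then*
$$L^2\int_S\big(a+b_2L/\ell\big)^{q-2}dy\le C\ell^2 .$$

*Proof.* Fix $y\in S$. Let $\tilde w(Y)$ be $w(\ell Y,y)$ truncated to $[b_1,b_2]$, and let $g=\log(b_2/\tilde w)$. This Lipschitz function vanishes on $\partial\omega_1$ and equals $L$ on a set of measure at least $|U|/4$. By Poincaré's inequality, $\langle|\nabla g|\rangle_{\omega_1}\ge cL$.

On $\{b_1<w<b_2\}$ we have $|\nabla w|\ge w|\nabla g|/\ell$, and elsewhere $\nabla g=0$ a.e. Since $\Phi_a(t)/t^2$ decreases,
$$\frac{\Phi_a(|\nabla w|)}{(w+b_1)^2}\ge\frac{\Phi_a(b_2|\nabla g|/\ell)}{4b_2^2}.$$
By Jensen's inequality, the mean of the right side over $\omega_1$ is at least $c(L/\ell)^2(a+b_2L/\ell)^{q-2}$. Integrate over $S$ and use (4.2). ∎

**Proposition 4.1** [Lower bounds].

(a) *If $\rho\notin L^1(\omega_2)$, then $\ell^{-1}\log\mathcal E_\ell(U)\to0$.*

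(b) *If $|\{a\le s\}|\ge cs^{2-q}$ for small $s$, then $\mathcal E_\ell(U)\ge e^{-C\ell^{2/3}}$ for large $\ell$.*

(c) *Let $q<t<2$. Suppose that for each small $s$ there is a set $S_s\subset\{a\le Cs\}$ with $|S_s|\ge cs^{t-q}$, such that $\langle w\rangle_{S_s}\le C_1s^{t/2}$ on every section where $D\le s^t$. Then $\mathcal E_\ell(U)\ge c\ell^{-\frac{2t}{2-t}}$ for large $\ell$.*

*Proof.* By Morrey's inequality, the gradient bound and (4.1), we have $\sup_yw^{m+1}\le CD$. Suppose that $\mathcal E_\ell(U)\le\varepsilon^{m+1}$ with $\varepsilon$ small. Then $\sup_yw(\ell Y,y)\le C\varepsilon$ on at least half of $U$. Lemma 4.2, with $S=O$, $b_1=C\varepsilon$ and $b_2=\varepsilon^{1/2}$, gives
$$|\log\varepsilon|^2\int_O(a+\varepsilon^{1/4})^{q-2}dy\le C\ell^2.\tag{4.5}$$
In case (a) the integral tends to infinity as $\varepsilon\to0$. So for any $\gamma>0$, (4.5) fails for $\varepsilon=e^{-\gamma\ell}$ and large $\ell$. In case (b) the layer cake formula shows that the integral is at least $c|\log\varepsilon|$. So (4.5) fails for $\varepsilon=e^{-M\ell^{2/3}}$ with $M$ large. This proves (a) and (b).

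For (c), suppose that $\langle D\rangle_{\ell U}\le s^t/2$ with $s$ small. Then $D(\ell Y)\le s^t$ on a set $U'\subset U$ with $|U'|\ge|U|/2$. By Fubini's theorem and Chebyshev's inequality, there is $S\subset S_s$ with $|S|\ge|S_s|/2$ such that $\langle w(\ell\,\cdot,y)\rangle_{U'}\le2C_1s^{t/2}$ for $y\in S$. Hence Lemma 4.2 applies with $b_1=4C_1s^{t/2}$ and $b_2=2b_1$. It gives
$$s^{t-q}\big(s+s^{t/2}/\ell\big)^{q-2}\le C\ell^2.$$
With $X=s^{t/2-1}/\ell$, this reads $X^2(1+X)^{q-2}\le C$. Thus $X\le C$, that is, $s^t\ge c\ell^{-2t/(2-t)}$. ∎

**Proof of Theorem 1.5.** Let $\delta=s^{q-1}$ and $S_s=B_\delta(y_0)$. By Lemma 4.1, $a\le Cs$ on $S_s$, and $|S_s|=cs^{r-q}$. If $r=2$, Proposition 4.1(b) applies. If $r<2$ and $D\le s^r$, then $\Theta_\delta\le s^{r/2}+s\le2s^{r/2}$. By (4.4), Proposition 4.1(c) applies with $t=r$. ∎

## 5. Proof of Theorem 1.6 and some additional results

In the setting of Theorem 1.6,
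$$u_\infty=\frac{1-|y|^{q'}}{q'},\qquad a=|y|^{\frac1{q-1}},\qquad\rho=|y|^{N-m},\qquad\nabla F(\nabla u_\infty)=(0,-y).$$
By uniqueness, $w$ is radial in $y$ (even, if $m=1$).

**Lemma 5.1.** *Let $q<2$ and $g(t)=\int_{t/2}^1\sigma^{-N/2}d\sigma$. On a section where $0<D<1$, put $\delta_x=D^{(q-1)/r}$. Then, for $\delta_x\le R\le1$,*
$$\int_{B_R}|\tau|\le CD^{1/2}\Big(\int_{\delta_x/2}^Rt^{N-1}dt\Big)^{1/2},\qquad\int_{B_R}w|\tau|\le CD\Big(\int_{\delta_x/2}^Rt^{N-1}g(t)^2dt\Big)^{1/2}.$$

*Proof.* The two terms on the right of (4.3) are equal at $R=\delta_x$. Since $N/2<m/q$, the first is the larger for $R\ge\delta_x$. For such $R$, the oscillation of the radial function $w$ on $\{R/2\le|y|\le R\}$ is therefore at most $CR^{1-N/2}D^{1/2}$. Summing from $|y|=1$ inwards, and then using Poincaré's inequality in $B_{\delta_x}$, we get
$$w\le Cg(|y|)D^{1/2}\ \text{ for }|y|\ge\delta_x,\qquad\langle w^q\rangle_{B_{\delta_x}}^{1/q}\le Cg(\delta_x)D^{1/2}.$$
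Outside $B_{\delta_x}$, use the Cauchy–Schwarz inequality and $\int\rho^{-1}|\tau|^2\le CD$. Inside, use Hölder's inequality and $\delta_x^{m/q}\|\tau\|_{q'}\le C\delta_x^{m/q}D^{1/q'}=C\delta_x^{N/2}D^{1/2}$. Both bounds on $\tau$ come from (4.1). ∎

**Proof of Theorem 1.6.** (i) Here $N>0$. We have $Q(\phi)\ge(q-1)\int\rho|\partial_{|y|}\phi|^2$, with equality for radial $\phi$. On each ray we use the classical inequality
$$\int_0^1t^{N-1}\phi'^2\ge j^2\int_0^1t^{N-1}\phi^2\qquad(\phi(1)=0).$$
Equality holds for the smooth even function $t^{1-N/2}\mathrm J_{N/2-1}(jt)$. Hence $\mu=(q-1)j^2$.

The flux does not concentrate. For $q\ge2$ this is Lemma 3.2. For $q<2$ it follows from Lemma 5.1, because $t^{N-1}g^2$ is integrable at $0$. Proposition 3.2(a) gives (1.5).

(ii) Here $N=0$ and $g\le1$. Lemma 5.1 gives $|J|\le CD|\log D|^{1/2}$ for small $D$. Apply Lemma 2.2(b) and Theorem 1.5.

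(iii) Here $N<0$ and $g\le1$. For $D<1$, Lemma 5.1 gives
$$\int_{\omega_2}|\tau|\le CD^{1/r'},\qquad|J|\le CD^{\frac12+\frac1{r'}}.\tag{5.1}$$
Lemma 2.2(c) and Theorem 1.5 give the bounds on $\mathcal E_\ell(U)$. It remains to find the profile. We pass to subsequences freely, since the limit will turn out to be unique.

*Step 1: Scaling and compactness.* Put $s=\ell^{-2/(2-r)}$, $\varepsilon=s\ell=\ell^{-r/(2-r)}$ and $\delta=s^{q-1}$. Then $\varepsilon^2=s^q\delta^m$ and $\delta^{m+1}=\varepsilon\ell$. For $Y\in\omega_1$ and $|z|<1/\delta$, define
$$W_\ell(Y,y)=\frac{w(\ell Y,y)}\varepsilon,\qquad\zeta_\ell(Y,z)=\frac{\nabla w(\ell Y,\delta z)}s,\qquad T_\ell(Y,z)=\frac{\tau(\ell Y,\delta z)}\delta.$$
Extend $\zeta_\ell$ and $T_\ell$ by zero to all $z\in\mathbb R^m$. With $\xi(z)=(0,-|z|^{q'-2}z)$ we have
$$T_\ell=\nabla F(\xi)-\nabla F(\xi-\zeta_\ell),\qquad\zeta_\ell^1=\nabla_YW_\ell(Y,\delta z).$$
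Set also
$$V_\ell=\langle W_\ell\rangle_{B_\delta},\quad\Sigma_\ell=\int T_\ell^1dz,\quad D_\ell=\int T_\ell\cdot\zeta_\ell\,dz,\quad J_\ell=\int W_\ell(Y,\delta z)T_\ell^1dz.$$
Then $D_\ell(Y)=\varepsilon^{-2}D(\ell Y)$ is bounded in $L^1_{\rm loc}(\omega_1)$, and $\operatorname{div}J_\ell=D_\ell$ by (2.2). On each $U$, for large $\ell$, (5.1) and (4.1) give
$$\int|T_\ell|dz\le CD_\ell^{1/r'},\qquad|J_\ell|\le CD_\ell^{\frac12+\frac1{r'}},\qquad\int_{|z|>R}|T_\ell|dz\le CR^{N/2}D_\ell^{1/2}.\tag{5.2}$$
The function $\widehat\Theta_\ell=\Theta_\delta/\varepsilon=D_\ell^{1/2}+\ell^{-1}D_\ell^{1/q}$ is bounded in $L^q_{\rm loc}$. By (4.3), (4.4), Poincaré's inequality and radial symmetry, we have $V_\ell\le C\widehat\Theta_\ell$ and, for fixed $R\ge1$,
$$|W_\ell-V_\ell|\le C|y|\widehat\Theta_\ell\ \text{ for }|y|\ge\delta,\qquad\langle|W_\ell-V_\ell|^q\rangle_{B_{R\delta}}^{1/q}\le C_R\,\delta\,\widehat\Theta_\ell.\tag{5.3}$$

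The bound on $D_\ell$ gives the weak limits
$$\zeta_\ell\rightharpoonup\zeta\ \text{ in }L^q_{\rm loc}(\omega_1\times\mathbb R^m),\qquad T_\ell\rightharpoonup T\ \text{ in }L^{q'}_{\rm loc}(\omega_1\times\mathbb R^m),\qquad W_\ell\rightharpoonup W\ \text{ in }L^2_{\rm loc}(\omega_1;H_0^1).$$
Since $\nabla V_\ell=\langle\zeta_\ell^1\rangle_{\{|z|<1\}}$, we also have $V_\ell\to V\ge0$ strongly in $L^q_{\rm loc}$. The bound $V_\ell\le C\widehat\Theta_\ell$ gives $V\in L^2_{\rm loc}$. By (5.3), $W_\ell(Y,\delta z)\to V(Y)$ in $L^q_{\rm loc}(\omega_1\times\mathbb R^m)$, so $\zeta^1=\nabla V$. By scaling,
$$\int_{\mathbb R^m}\Phi_{|\xi(z)|}(t)\,dz=c\,t^r,\tag{5.4}$$
so lower semicontinuity gives $\nabla V\in L^r_{\rm loc}$. By (5.2), $\int|T|dz\in L^{r'}_{\rm loc}$ and $\Sigma_\ell\rightharpoonup\Sigma:=\int T^1dz$ in $L^{r'}_{\rm loc}$.

Finally, $\operatorname{div}_zT_\ell^2=-(\delta/\ell)\operatorname{div}_YT_\ell^1$ for $|z|<1/\delta$. So $T^2$ is a radial field that is divergence free on all of $\mathbb R^m$. Hence $T^2=0$.

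*Step 2: Balance of forces.* Let $\eta\in C_c^\infty(\omega_1)$. Let $\chi$ be smooth on $[0,1]$ and constant near $0$, with $\chi(1)=0$. Test $\operatorname{div}\tau=0$ with $\varepsilon^{-1}\ell^{-p}\eta(x/\ell)\chi(|y|)$. Use (5.2) for the axial part. For the transversal part, use that $A$ converges uniformly to the matrix in (3.4) on the support of $\eta\chi'$. Writing $t=|y|$, we get in the limit
$$\chi(0)\int\Sigma\cdot\nabla\eta+(q-1)m|B_1|\int\eta\int_0^1t^{N-1}\partial_tW\,\chi'\,dt\,dY=0.$$
Since $\chi(0)=-\int_0^1\chi'$, this means that $(q-1)m|B_1|t^{N-1}\partial_tW=-\operatorname{div}\Sigma$. Put
$$\psi=1-|y|^{2-N},\qquad c_1=(q-1)(2-N)m|B_1|=(2q-r)m|B_1|=Q(\psi).$$
Then $W=c_1^{-1}\psi\operatorname{div}\Sigma$. By (5.3), $W\to V$ as $y\to0$. Therefore
$$W=V\psi,\qquad\operatorname{div}\Sigma=c_1V.\tag{5.5}$$

*Step 3: Identification of $\Sigma$.* On $\{D_\ell\le M\}$, (5.2) and (5.3) give
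$$|J_\ell-V_\ell\Sigma_\ell|\le C_{M,R}\,\delta+C_MR^{N/2}\qquad\forall R\ge1.$$
So $J_\ell-V\Sigma_\ell\to0$ locally in measure. This sequence is locally equi-integrable by (5.2), because $\frac12+\frac1{r'}<1$ and $V\in L^r_{\rm loc}$. Hence it tends to $0$ in $L^1_{\rm loc}$. For $0\le\eta\in C_c^\infty(\omega_1)$ we deduce, using (5.5),
$$\lim\int\eta D_\ell=-\int V\Sigma\cdot\nabla\eta=\int\eta\,(\Sigma\cdot\nabla V+c_1V^2).\tag{5.6}$$

We now use the monotonicity method. Let $\widetilde T=\nabla F(\xi)-\nabla F(\xi-\zeta)$, and put
$$I(R)=\limsup_{\ell\to\infty}\int\eta\Big[\int_{|z|<R}(T_\ell-\widetilde T)\cdot(\zeta_\ell-\zeta)\,dz+(q-1)\int_{|y|>1/R}\rho|\nabla_y(W_\ell-W)|^2dy\Big]dY.$$
This quantity is nonnegative and nondecreasing in $R$. For large $\ell$, the regions $|y|<R\delta$ and $|y|>1/R$ are disjoint. On the second, $\varepsilon^{-2}\tau\cdot\nabla w\ge(q-1-o(1))\rho|\nabla_yW_\ell|^2$. Expanding the products, and using the weak convergences and $T^2=0$, we find
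$$I(R)+\int\eta\Big[\int_{|z|<R}T^1\cdot\nabla V\,dz+(q-1)V^2\int_{|y|>1/R}\rho|\nabla\psi|^2dy\Big]dY\le\lim\int\eta D_\ell.$$
As $R\to\infty$, the integral on the left tends to the right side of (5.6). Hence $I\equiv0$.

This has two consequences. First, $\nabla_yW_\ell\to\nabla_yW$ in $L^2(U\times\{|y|>1/R\})$ for all $U$ and $R$. On the remaining set,
$$\int_{|y|<1/R}|\nabla_yW_\ell|^2dy\le C\big(R^{-1/(q-1)}+o(1)\big)^{2-q}D_\ell.$$
So $W_\ell\to V\psi$ in $L^2(U;H_0^1(\omega_2))$.

Second, by strict monotonicity of $\nabla F$, a subsequence of $\zeta_\ell$ converges a.e. to $\zeta$. So $T=\widetilde T$. Write $P=|\nabla V|$ and $b=|\xi-\zeta|$. The first component of $T=\widetilde T$ gives $T^1=b^{q-2}\nabla V$. The second component, with $T^2=0$, gives $|z|=b^{q-2}(b^2-P^2)^{1/2}$, which is an increasing function of $b\ge P$. For $P>0$, the layer cake formula and the substitution $t=P^2/b^2$ yield
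$$\int_{\mathbb R^m}b^{q-2}dz=(2-q)|B_1|\int_P^\infty b^{\,r-3}\Big(1-\frac{P^2}{b^2}\Big)^{m/2}db=c_2P^{r-2},$$
where $c_2=\frac{2-q}2|B_1|\,\mathrm B(1-\frac r2,1+\frac m2)$. Thus $\Sigma=c_2|\nabla V|^{r-2}\nabla V$. By (5.5), $V$ solves the equation in (1.6) with $\kappa=c_1/c_2$. As a nonnegative $r$-subharmonic function, $V$ is locally bounded, and so it is of class $C^1$.

*Step 4: Boundary behaviour and uniqueness.* Fix $M,R>0$. For large $\ell$ and $|z|<R$, the function $(M-W_\ell(\cdot,\delta z))_+$ vanishes on $\partial\omega_1$. Extend it by zero. Inequality (4.2) with $b=M\varepsilon$ gives
$$\int_{\mathbb R^p}\int_{|z|<R}\Phi_{|\xi(z)|}\big(|\nabla_Y(M-W_\ell(Y,\delta z))_+|\big)\,dz\,dY\le CM^2,$$
with $C$ independent of $R$. Let $\ell\to\infty$ and then $R\to\infty$. By (5.4), the extension by zero of $(M-V)_+$ lies in $W^{1,r}(\mathbb R^p)$. Hence $(M-V)_+\in W_0^{1,r}(\omega_1)$.

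Let $t(Y)$ be the distance to a supporting hyperplane of $\omega_1$. There is $c_3>0$ such that $v=c_3(t+\sigma)^{-r/(2-r)}$ solves the equation in (1.6) for every $\sigma>0$. Taking $M>\sup_{\omega_1}v$, we see that $(v-V)_+\in W_0^{1,r}(\omega_1)$. This function is an admissible test function in the equation for $V$. Indeed, it is the limit of $\min\{(v-V)_+,\varphi_k\}$ for suitable $0\le\varphi_k\in C_c^\infty(\omega_1)$, and $\nabla V\in L^r(\{V<M\})$. The usual comparison argument gives $V\ge v$. Letting $\sigma\to0$, we obtain $V\ge c_3d^{-r/(2-r)}$. So $V$ solves (1.6).

Uniqueness follows from the standard dilation argument for large solutions (see [8] for the general theory of such solutions). Let $V$ and $\widetilde V$ be two solutions, and let $0<\theta<1$. The function $\theta^{r/(2-r)}V(\theta Y)$ solves the same equation and is bounded on $\omega_1$, so it lies below $\widetilde V$. Let $\theta\to1$ and exchange the roles of $V$ and $\widetilde V$. ∎

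We next find the slowest possible rate for a positive load, up to an arbitrarily small loss in the exponent.

**Theorem 5.1** [The range $q\le\frac32$]. *Let $q\le\frac32$.*

(a) *If $f$ is Lipschitz and $\inf f>0$, then $\mathcal E_\ell(U)\le C_t\ell^{-\frac{2t}{2-t}}$ for every $t\in(q,2q-1)$.*

(b) *In the model case, let $m\ge2$, $\omega_2=\{1<|y|<2\}$ and $f\equiv1$. For large $\ell$, one has $\mathcal E_\ell(U)\ge c\ell^{-\frac{2t}{2-t}}$ with $t=2q-1$ if $q<\frac32$, and $\mathcal E_\ell(U)\ge e^{-C\ell^{2/3}}$ if $q=\frac32$.*

*Proof.* (a) Since $q<t<2$,
$$|\tau|\le C(a+|\nabla w|)^{q-2}|\nabla w|\le C\,\Phi_a(|\nabla w|)^{1/t'}a^{(q-t)/t}.$$
Hölder's inequality and Lemma 3.1 with $k=t-q$ give
$$|J|\le CD^{1/t'}\Big(\int a^{-k}w^t\Big)^{1/t}\le CD^{\frac1{t'}+\frac12}.$$
Apply Lemma 2.2(c).

(b) Integrating the radial equation gives $a^{q-1}=\big||y|^m-t_0^m\big|/(m|y|^{m-1})$ for some $t_0\in(1,2)$. Hence $S_s=\{a\le s\}$ has measure comparable to $s^{q-1}$. Since $w$ is radial and vanishes at $|y|=2$, we have $\sup_yw\le CD^{1/2}$. Apply Proposition 4.1(c) with $t=2q-1$ if $q<\frac32$, and Proposition 4.1(b) if $q=\frac32$. ∎

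The last result allows loads that vanish or change sign, subject to (1.3).

**Theorem 5.2** [A criterion]. *If $\mu=0$, then $\ell^{-1}\log\mathcal E_\ell(U)\to0$. If $q\ge2$ or $m=1$, the convergence is exponential if and only if $\mu>0$.*

*Proof.* The first statement is Proposition 3.2(b) if $\rho\in L^1$, and Proposition 4.1(a) otherwise.

Let $\mu>0$. If $q\ge2$, then Young's inequality, (1.4) and Poincaré's inequality give
$$|J|\le C\int_{\omega_2}\big(\rho w^2+\rho|\nabla w|^2+w^q+|\nabla w|^q\big)\le CD.$$
If $q<2$ and $m=1$, then $\rho\in L^1$, and (4.1) gives $|J|\le C\|\rho\|_1^{1/2}D^{1/2}\sup_yw\le CD$. In both cases Lemma 2.2(a) applies. ∎

Some hypothesis on $f$ is therefore needed in Theorem 1.4, even for $q>2$. In the model case with $\omega_2=(-1,1)$, choose a smooth even $u_\infty$ that satisfies (1.3) and is constant on $[\frac13,\frac23]$ but not on $[0,\frac13]$. Let $f=-(|u_\infty'|^{q-2}u_\infty')'$. A function $\phi$ equal to $1$ on $[-\frac13,\frac13]$ and supported in $[-\frac23,\frac23]$ has $Q(\phi)=0<\int\rho\phi^2$. So $\mu=0$, and the bound of Theorem 1.2 cannot be made exponential for all loads.

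When $m\ge2$ and $\frac{m+2}{m+1}<q<2$, we do not know whether $\mu>0$ alone implies exponential convergence.
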